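\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Dom}{\mathsf D}
\newcommand{\calL}{\mathscr L}

\begin{document}

\title[$H^\infty$-calculus without $\g$-sectoriality]
{Bounded $H^\infty$-calculus without $\g$-sectoriality\\ in nearly Hilbertian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kalton and Weis, an operator with a bounded $H^\infty$-calculus is $\g$-sectorial if the underlying space has the triangular contraction property $(\Delta)$. We show that neither uniform convexity nor the weak Hilbert property can replace this hypothesis. We construct a weak Hilbert space without $(\Delta)$. On it, an operator with an $H^\infty$-calculus of angle zero fails maximal $\g$-regularity, and the sum of two commuting such operators is not closed. We also determine how much can be lost. Under martingale type $p$ and cotype $q$, the maximal $\g$-regularity estimate holds for frequencies up to $K$ with constant $O((\log\log K)^{1/p-1/q})$, and this is optimal for conjugate $p$ and $q$.
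\end{abstract}

\maketitle

\section{Introduction}

Many regularity estimates for parabolic equations are derived from a bounded $H^\infty$-calculus. Suppose that $-A$ generates a bounded analytic semigroup on a Banach space $X$, and let $u$ solve
\begin{equation}\label{eq:CP}
u'+Au=f \ \text{ on } \R_+,\qquad u(0)=0.
\end{equation}
If $X$ is a Hilbert space, the map $f\mapsto Au$ is bounded on $L^2(\R_+;X)$ by a result of de Simon \cite{dS}. Kalton and Lancien \cite{KL} showed that this can fail even in $L^p$-spaces. The condition that decides the matter is \emph{$\g$-sectoriality}, a randomised form of the usual resolvent estimate. In UMD spaces it characterises maximal $L^p$-regularity, as was proved by Weis \cite{We}. For invertible operators on arbitrary Banach spaces, van Neerven, Veraar and Weis \cite{NVW} proved that it characterises \emph{maximal $\g$-regularity}, that is, the square function estimate
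\begin{equation}\label{eq:MR}
\|Au\|_{\g(\R_+;X)}\le C\|f\|_{\g(\R_+;X)}.
\end{equation}

The link with the functional calculus is due to Kalton and Weis \cite[Theorem 5.3]{KW}. They showed that a bounded $H^\infty$-calculus implies $\g$-sectoriality whenever $X$ has the \emph{triangular contraction property} $(\Delta)$. This means that for independent Rademacher sequences $(r_j)$ and $(r_k')$ and all $x_{jk}\in X$,
\begin{equation}\label{eq:Delta}
\Big\|\sum_{1\le j\le k\le n} r_jr_k'x_{jk}\Big\|_{L^2(\Omega;X)}
\le C\Big\|\sum_{j,k=1}^n r_jr_k'x_{jk}\Big\|_{L^2(\Omega;X)}
\end{equation}
with $C$ independent of $n$. Under the same hypothesis they proved that the sum of two resolvent commuting operators with bounded $H^\infty$-calculi is closed if the angles add up to less than $\pi$. Without geometric hypotheses one works with the weaker notion of almost $\g$-sectoriality; see \cite{KLW}.

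Property $(\Delta)$ is a mild assumption. It follows from UMD, from analytic UMD and from Pisier's property $(\alpha)$ \cite{KW}, so the familiar uniformly convex spaces with poor analytic behaviour still have it. The non-UMD lattices of Bourgain \cite{Bo} and Qiu \cite{Qiu} have $(\alpha)$, and so do the spaces by which van Neerven \cite{vN} recently separated several weakenings of UMD. The Schatten classes $S^p$, $1<p<\infty$, $p\ne2$, fail $(\alpha)$ but are UMD. The standard spaces without $(\Delta)$, such as $c_0$ and $S^1$, have trivial type. This raises the question whether $(\Delta)$, or at least the conclusions of Kalton and Weis, can be derived from convexity or from closeness to Hilbert space. We know of no answer in the literature, even for spaces of non-trivial type.

The purpose of this paper is to answer the question in the negative. Given $\e>0$ and a function $\kappa(n)$ which tends to infinity arbitrarily slowly, we construct in Theorem \ref{thm:main} a space $X$ without $(\Delta)$ in which every $n$-dimensional subspace contains a $(1+\e)$-Euclidean and $(1+\e)$-complemented subspace of dimension at least $n-\kappa(n)$. This is a weak Hilbert space in the sense of Pisier \cite{Pi88}. It carries commuting operators $A$ and $B$ which satisfy the estimates of positive self-adjoint operators,
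\[
\|\varphi(A)\|\le \sup_{t>0}|\varphi(t)|,\qquad \|\varphi(B)\|\le \sup_{t>0}|\varphi(t)|.
\]
Nevertheless $A$ is not $\g$-sectorial, \eqref{eq:MR} fails, and $A+B$ is not closed.

In the positive direction we show that the failure is never more than doubly logarithmic in the frequency. Suppose that $X$ has martingale type $p$ and cotype $q$, and that $A$ is invertible with a bounded $H^\infty$-calculus of angle less than $\pi/2$. If $\widehat f$ is supported in $(-K,K)$, the solution of $u'+Au=f$ on the line satisfies
\[
\|Au\|_{\g(\R;X)}\le C(\log\log K)^{\frac1p-\frac1q}\|f\|_{\g(\R;X)}.
\]
For conjugate exponents this order is attained in a uniformly convex space (Theorems \ref{thm:upper} and \ref{thm:sharp}).

The classical weak Hilbert spaces are lattices of Tsirelson type \cite{CS,Ed}, and these have $(\alpha)$. From their theory we take the Schreier hierarchy and the repeated averages \cite{AA,AMT}, and we sum over the levels of the hierarchy in the spirit of Edgington \cite{Ed}. The lattice operations are replaced by an infimal convolution of Hilbertian seminorms. It respects a prescribed group of unitary operators without making the coordinates unconditional. This construction is carried out in Section \ref{sec:WH}. In Section \ref{sec:appl} we apply it to the Hilbert matrix, the classical test matrix for the triangular projection \cite{KP}. Row and column multipliers were used for counterexamples on Schatten classes by Lancien, Lancien and Le Merdy \cite{LLM}.

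All spaces are complex and $\N=\{1,2,\dots\}$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the space and the operator under discussion, but not on $n$, $K$ or the vectors involved. We use $a\eqsim b$ for two-sided estimates.

\section{Preliminaries}

\subsection{Randomised boundedness}
Our reference for this subsection is \cite[Chapters 8 and 9]{HNVW}. Let $(\g_k)$ be independent standard Gaussian variables. The \emph{$\g$-bound} $\g(\mathscr T)$ of a set $\mathscr T\subseteq\calL(X)$ is the least $C\in[0,\infty]$ such that
\[
\Big\|\sum_k\g_kT_kx_k\Big\|_{L^2(\Omega;X)}\le C\Big\|\sum_k\g_kx_k\Big\|_{L^2(\Omega;X)}
\]
for all finite choices of $T_k\in\mathscr T$ and $x_k\in X$. Rademacher variables give the \emph{$R$-bound} $R(\mathscr T)$. One always has $\g(\mathscr T)\lesssim R(\mathscr T)$, and $\g(\mathscr T)\eqsim R(\mathscr T)$ if $X$ has finite cotype.

For an interval $I$, the space $\g(I;X)$ is the completion of $L^2(I)\otimes X$ for the norm $\|\sum_k e_k\otimes x_k\|=\|\sum_k\g_kx_k\|_{L^2(\Omega;X)}$, where the $e_k$ are orthonormal. The Fourier transform is a multiple of an isometry on $\g(\R;X)$. We need the following case of the Kalton--Weis multiplier theorem and its converse \cite[Section 9.5]{HNVW}.

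\begin{proposition}\label{prop:mult}
Let $I$ be a compact interval and let $M:I\to\calL(X)$ be continuously differentiable. Then multiplication by $M$ is bounded on $\g(I;X)$, and its norm is equivalent to $\g(M(I))$ with universal constants.
\end{proposition}

\subsection{Sectorial operators}
Let $\Sigma_\sigma=\{z\ne0:|\arg z|<\sigma\}$. For sectorial operators and their functional calculus we refer to \cite[Chapter 10]{HNVW}. An invertible sectorial operator $A$ has a \emph{bounded $H^\infty(\Sigma_\sigma)$-calculus} if $\|\varphi(A)\|\lesssim\|\varphi\|_\infty$ for all bounded holomorphic $\varphi$ on $\Sigma_\sigma$. It is \emph{$\g$-sectorial} if $\{\lambda(\lambda+A)^{-1}:\lambda\in\Sigma_\nu\}$ has finite $\g$-bound for some $\nu>0$.

If $A$ is sectorial of angle less than $\pi/2$, it has \emph{maximal $\g$-regularity} if \eqref{eq:MR} holds for the solution of \eqref{eq:CP} for all $f\in C_{\rm c}^\infty(0,\infty;\Dom(A))$. Maximal $L^p$-regularity is defined likewise with the norm of $L^p(\R_+;X)$. The next result is proved in \cite[Section 3]{NVW} for the first notion and in \cite{CP} for the second.

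\begin{proposition}\label{prop:nec}
Let $A$ be an invertible sectorial operator of angle less than $\pi/2$ on a Banach space. If $A$ has maximal $\g$-regularity, or maximal $L^p$-regularity for some $1<p<\infty$, then $A$ is $\g$-sectorial.
\end{proposition}

\subsection{Geometry of Banach spaces}
The least constant in \eqref{eq:Delta} for fixed $n$ is denoted by $\Delta_n(X)$.

A space $X$ is a \emph{weak Hilbert space} if there are $c,C>0$ such that every finite-dimensional $E\subseteq X$ contains a subspace $F$, with $\dim F\ge c\dim E$, which is $C$-isomorphic to a Hilbert space and is the range of a projection on $X$ of norm at most $C$. Such spaces are superreflexive and have type $p$ and cotype $q$ for all $p<2<q$ \cite{Pi88}.

Let $1\le p\le2\le q<\infty$. We say that $X$ has \emph{martingale type $p$}, respectively \emph{martingale cotype $q$}, if all finite $X$-valued martingale difference sequences $(d_l)_{l\ge0}$ satisfy
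\[
\Big\|\sum_l d_l\Big\|_p\lesssim\Big(\sum_l\|d_l\|_p^p\Big)^{1/p},\quad\text{respectively}\quad
\Big(\sum_l\|d_l\|_q^q\Big)^{1/q}\lesssim\Big\|\sum_l d_l\Big\|_q.
\]
Every space has martingale type $1$ and, by convention, martingale cotype $\infty$. Uniform smoothness of power type $p$ implies martingale type $p$, and uniform convexity of power type $q$ implies martingale cotype $q$ \cite{Pi75}.

\section{Weak Hilbert spaces with prescribed symmetries}\label{sec:WH}

In this section we are given finite-dimensional Hilbert spaces $H_m$, groups $G_m$ of unitary operators on $H_m$, and unit vectors $x_m,y_m\in H_m$ such that
\begin{equation}\label{eq:orth}
\delta_m:=\sup_{g\in G_m}|(gx_m|y_m)|\longrightarrow0\qquad(m\to\infty).
\end{equation}
The algebraic orthogonal direct sum of the $H_m$ is denoted by $D$, and its Hilbertian norm by $|\cdot|$. A \emph{coefficient sequence} is a finitely supported sequence $(c_m)$ with $c_m\ge0$ and $\sum_m c_m^2=1$.

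\begin{theorem}\label{thm:WH}
Let $\e>0$ and let $\kappa:\N\to[0,\infty)$ tend to infinity. After passing to a subsequence of the data, there is a norm $\|\cdot\|$ on $D$ whose completion $X$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For every choice of $g_m\in G_m$, the operator $\bigoplus_m g_m$ is an isometry.
\item Every $n$-dimensional subspace of $X$ contains a subspace $F$, with $\dim F\ge n-\kappa(n)$, which is $(1+\e)$-isomorphic to a Hilbert space and is the range of a projection on $X$ of norm at most $1+\e$.
\item For all coefficient sequences and all $z\in D$ we have $|(z|\sum_m c_my_m)|\le\sqrt2\,\|z\|$.
\item The infimum of $\|\sum_m c_mx_m\|$ over all coefficient sequences is zero.
\end{enumerate}
\end{theorem}

We prepare the proof by fixing the parameters. Take $\theta\in(0,1)$ and $\rho\in(0,\frac12)$ with $\theta(1-2\rho)\ge(1+\e)^{-1}$. Put $d_0=0$ and $d_l=\dim(H_1\oplus\dots\oplus H_l)$. By \eqref{eq:orth} we can choose the subsequence, together with strictly increasing sequences of positive integers $(M_l)$ and $(N_l)$, so that
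\begin{equation}\label{eq:par}
\kappa(n)\ge d_l\ \text{ for } n>M_l,\qquad N_l\ge(1+2/\rho)^{2M_l},\qquad \delta_{l+1}\le2^{-l-1}N_l^{-l}.
\end{equation}
The choices are made in the order $H_1,M_1,N_1,H_2,M_2,N_2,\dots$. The last condition gives
\begin{equation}\label{eq:tail}
\sum_{m>l}\delta_m\le2^{-l}N_l^{-l}.
\end{equation}
Let $Q_l$ be the projection on $D$ which deletes the components in $H_1,\dots,H_{l-1}$.

A \emph{list} is a finite, possibly empty, sequence of non-zero vectors of $D$. Repetitions are allowed and are counted in sums. The list $Q_lY$ is obtained from $Y$ by applying $Q_l$ to each entry and discarding zeros. For a list $Y$ and $z\in D$ we set
\begin{equation}\label{eq:h}
h_Y(z)^2=\inf\Big\{|u|^2+\sum_{y\in Y}|(v|y)|^2:\ u,v\in D,\ u+v=z\Big\}.
\end{equation}

\begin{lemma}\label{lem:h}
The function $h_Y$ is a Hilbertian seminorm on $D$. Moreover:
\begin{enumerate}[\rm(i)]
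\item $h_Y\le h_{Y'}\le|\cdot|$ if $Y$ is a sublist of $Y'$;
\item $|(z|y)|\le\sqrt2\,h_Y(z)$ if $y\in Y$ and $|y|\le1$;
\item $h_Y(Q_lz)\le h_{Q_lY}(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The seminorm $h_Y$ is the quotient of a Hilbertian seminorm on $D\oplus D$ under the addition map, so it is Hilbertian. The first inequality in (i) is clear, and the second follows by taking $v=0$. For (ii), use $|(z|y)|\le|u|+|(v|y)|$. For (iii), a decomposition $z=u+v$ gives $Q_lz=Q_lu+Q_lv$, where $|Q_lu|\le|u|$ and $(Q_lv|y)=(v|Q_ly)$.
\end{proof}

Thus concatenation of lists provides a common majorant for any finite number of these seminorms, and the majorant is still bounded by $|\cdot|$. We now specify which concatenations are permitted.

The \emph{order} $o(y)$ of a non-zero $y\in D$ is the index of its first non-zero component. The set of orders of the entries of a list $Y$ is denoted by $o(Y)$. We call $y$ an \emph{atom} if $0<|y|\le1$ and
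\begin{equation}\label{eq:atom}
|(gx_m|y)|\le\delta_m\qquad\text{for all } m>o(y) \text{ and } g\in G_m.
\end{equation}
Let $\Y_0$ consist of the empty list and the lists formed by a single atom. A list belongs to $\Y_{s+1}$ if, for some $l\in\N$, all its entries have order at least $l$ and it is a concatenation of at most $N_l$ lists from $\Y_s$. We call such an $l$ a \emph{parameter} of the list.

\begin{lemma}\label{lem:lists}
Let $s\ge0$.
\begin{enumerate}[\rm(i)]
\item We have $\Y_s\subseteq\Y_{s+1}$. The family $\Y_s$ is stable under each $Q_l$ and under each operator $\bigoplus_m g_m$ with $g_m\in G_m$.
\item A list in $\Y_s$ has at most $N_l^s$ entries of order at most $l$.
\item For all $\eta>0$ and $L\in\N$ there is a finitely supported probability measure $\mu$ on $\{L+1,L+2,\dots\}$ such that $\mu(o(Y))\le\eta$ for all $Y\in\Y_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): For the inclusion use the parameter $1$. If $y$ is an atom and $Q_ly\ne0$, then $o(Q_ly)\ge\max\{l,o(y)\}$, so $Q_ly$ is an atom. The operator $\bigoplus_m g_m$ preserves orders, and it preserves \eqref{eq:atom} because $G_m$ is a group of unitary operators. Both stability properties now follow by induction on $s$.

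(ii): This is clear for $s=0$. A list in $\Y_{s+1}$ with parameter $l'$ has no entries of order at most $l$ if $l'>l$. Otherwise it has at most $N_{l'}N_l^s\le N_l^{s+1}$ of them.

(iii): For $s=0$ take a uniform distribution on sufficiently many points. Assume the assertion for $s$, and fix an integer $J\ge2/\eta$. Start with $\mu_1$ equal to the point mass at $L+1$. Given $\mu_j$, let $b_j$ be the largest point of its support, and choose a finitely supported probability measure $\mu_{j+1}$ on $\{b_j+1,b_j+2,\dots\}$ with
\[
\mu_{j+1}(o(Y))\le\frac{\eta}{2N_{b_j}},\qquad Y\in\Y_s.
\]
Let $Y\in\Y_{s+1}$ have parameter $l$. If $b_j<l$, then $\mu_j(o(Y))=0$. If $j\ge2$ and $b_{j-1}\ge l$, then $\mu_j(o(Y))\le N_l\eta/(2N_{b_{j-1}})\le\eta/2$. At most one index $j$ belongs to neither case. Hence $\mu=J^{-1}\sum_{j=1}^J\mu_j$ satisfies $\mu(o(Y))\le J^{-1}+\eta/2\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WH}]
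For $z\in D$ define
\begin{equation}\label{eq:norm}
\|z\|^2=\sum_{s=0}^\infty\theta^{2s}\sup_{Y\in\Y_s}h_Y(z)^2.
\end{equation}
The sum is finite by Lemma \ref{lem:h}(i). By Lemma \ref{lem:h}(ii), $|(z|y)|\le\sqrt2\,\|z\|$ for every atom $y$. Every unit vector of a single space $H_m$ is an atom, so \eqref{eq:norm} defines a norm. The vectors $\sum_m c_my_m$ are atoms by \eqref{eq:orth}, which proves (iii). Assertion (i) follows from Lemma \ref{lem:lists}(i), since $h_{gY}(gz)=h_Y(z)$ for every unitary $g$ on $D$.

(ii): For a sequence $\mathbf Y=(Y_s)_{s\ge0}$ with $Y_s\in\Y_s$, put $h_{\mathbf Y}^2=\sum_s\theta^{2s}h_{Y_s}^2$. These are Hilbertian seminorms whose supremum is $\|\cdot\|$. They extend by continuity to $X$, where the same is true. By Lemmas \ref{lem:h}(iii) and \ref{lem:lists}(i), $Q_l$ extends to a contractive projection on $X$, whose range has codimension $d_{l-1}$.

Let $E\subseteq X$ have dimension $n$, let $l$ be the least index with $n\le M_l$, and put $F=E\cap Q_lX$. By \eqref{eq:par}, $\dim F\ge n-d_{l-1}\ge n-\kappa(n)$. We may assume $F\neq\{0\}$. Its real dimension is at most $2M_l$, so the usual volume estimate gives a $\rho$-net $e_1,\dots,e_N$ in its unit sphere with $N\le N_l$. Choose sequences $\mathbf Y^j=(Y_s^j)_{s\ge0}$ with $h_{\mathbf Y^j}(e_j)\ge1-\rho$.

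Let $Z_0$ be the empty list and let $Z_{s+1}$ be the concatenation of $Q_lY_s^1,\dots,Q_lY_s^N$. Then $Z_s\in\Y_s$ for all $s$, so $h:=h_{\mathbf Z}$ satisfies $h\le\|\cdot\|$ on $X$. Lemma \ref{lem:h} gives
\[
h(z)\ge\theta\,h_{\mathbf Y^j}(Q_lz),\qquad 1\le j\le N,
\]
first for $z\in D$ and then for $z\in X$. For each unit vector $e\in F$ there is a $j$ with $h_{\mathbf Y^j}(e)\ge1-2\rho$. Since $Q_le=e$, we obtain
\[
(1+\e)^{-1}\|z\|\le h(z)\le\|z\|,\qquad z\in F.
\]
Thus $F$ is $(1+\e)$-isomorphic to a Hilbert space. The semi-inner product of $h$ is definite on $F$, so it defines an orthogonal projection $P$ of $X$ onto $F$. This projection satisfies
\[
\|Pz\|\le(1+\e)h(Pz)\le(1+\e)h(z)\le(1+\e)\|z\|.
\]

(iv): Let $\eta>0$. Choose $S\ge1$ with $\sum_{s>S}\theta^{2s}\le\eta$, and then $L\ge S$ with $\sum_{l\ge L}4^{-l}\le\eta$. Take $\mu$ from Lemma \ref{lem:lists}(iii) for the family $\Y_S$, and set $c_m=\mu(\{m\})^{1/2}$ and $x=\sum_m c_mx_m$. Note that $|x|=1$.

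Given $Y\in\Y_S$, we use in \eqref{eq:h} the decomposition
\[
u=\sum_{m\in o(Y)}c_mx_m,\qquad v=\sum_{m\notin o(Y)}c_mx_m.
\]
Then $|u|^2=\mu(o(Y))\le\eta$. Let $y\in Y$ and $l=\max\{o(y),L\}$. Only indices $m>l$ contribute to $(v|y)$. Indeed, $c_m=0$ for $m\le L$, the components of $y$ vanish for $m<o(y)$, and the index $o(y)$ does not occur in $v$. By \eqref{eq:atom} and \eqref{eq:tail}, $|(v|y)|\le2^{-l}N_l^{-l}$. By Lemma \ref{lem:lists}(ii), each value of $l$ arises from at most $N_l^S\le N_l^l$ entries of $Y$. Consequently
\[
\sum_{y\in Y}|(v|y)|^2\le\sum_{l\ge L}4^{-l}N_l^{-l}\le\eta.
\]
Hence $h_Y(x)^2\le2\eta$ for all $Y\in\Y_s$ with $s\le S$. For $s>S$ we use $h_Y(x)\le1$. This gives $\|x\|^2\le2\eta(1-\theta^2)^{-1}+\eta$, and $\eta$ was arbitrary.
\end{proof}

\section{Applications to sectorial operators}\label{sec:appl}

\subsection{Matrix spaces}
Let $I_1,I_2,\dots$ be a partition of $\N$ into consecutive finite intervals. Let $D$ be the space of finitely supported matrices $z=(z_{jk})$ which vanish outside $\bigcup_m I_m\times I_m$. By a \emph{matrix space} we mean the completion $X$ of $D$ for a norm satisfying
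\begin{equation}\label{eq:inv}
\|(\alpha_j\beta_kz_{jk})\|=\|z\|\qquad\text{whenever }|\alpha_j|=|\beta_k|=1.
\end{equation}
By convexity, multiplication of the rows or the columns by a bounded sequence has norm at most the supremum norm of that sequence. In particular the row projections $P_j$ and the column projections $P_k'$ are contractive, and $\sum_jP_j=\sum_kP_k'=I$ strongly. The operators $\sum_j2^{-j}P_j$ and $\sum_k2^{-k}P_k'$ are therefore injective with dense range. Their inverses
\begin{equation}\label{eq:AB}
A=\sum_j2^jP_j,\qquad B=\sum_k2^kP_k'
\end{equation}
are sectorial of angle zero and have commuting resolvents. Since $\varphi(A)=\sum_j\varphi(2^j)P_j$, we have $\|\varphi(A)\|\le\sup_{t>0}|\varphi(t)|$, and likewise for $B$. So both operators have a bounded $H^\infty(\Sigma_\sigma)$-calculus for every $\sigma>0$.

Let $T$ be the triangular projection on $D$, which keeps the entries with $j\le k$. Let $\tau_n$ be its norm on the matrices in $D$ supported in $\{1,\dots,n\}^2$.

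\begin{lemma}\label{lem:matrix}
In every matrix space the following assertions hold.
\begin{enumerate}[\rm(i)]
\item $\tau_n\le\Delta_n(X)$.
\item For $\mu\in\{1,i\}$ we have $\tau_n\le3+R\big(\{2^k\mu(2^k\mu+A)^{-1}:1\le k\le n\}\big)$.
\item If $A+B$ is closed on $\Dom(A)\cap\Dom(B)$, then $\sup_n\tau_n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Apply \eqref{eq:Delta} to $x_{jk}=P_jP_k'z$ and use \eqref{eq:inv}.

(ii): Let $U_\mu$ be the operator on $D$ which multiplies $z_{jk}$ by $(1+2^{j-k}/\mu)^{-1}$. The projection onto the diagonal $j-k=d$ is contractive, because it is the average of $z\mapsto(\zeta^{j-k-d}z_{jk})$ over $|\zeta|=1$. On this diagonal $U_\mu-T$ is multiplication by a scalar of modulus at most $2^{-|d|}$, since $|1+t/\mu|\ge\max\{1,t\}$ for $t>0$. Summation over $d\in\Z$ gives
\begin{equation}\label{eq:UT}
\|U_\mu z-Tz\|\le3\|z\|.
\end{equation}
If $z$ is supported in $\{1,\dots,n\}^2$, then \eqref{eq:inv} shows that for every choice of signs $r_k$,
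\[
\|U_\mu z\|=\Big\|\sum_{k=1}^nr_k\,2^k\mu(2^k\mu+A)^{-1}P_k'z\Big\|,\qquad
\|z\|=\Big\|\sum_{k=1}^nr_kP_k'z\Big\|.
\]
Taking $L^2$-averages over the signs proves (ii).

(iii): If $A+B$ is closed, the closed graph theorem gives $\|Bw\|\lesssim\|w\|+\|(A+B)w\|$ on its domain. For $z\in D$ take $w_{jk}=z_{jk}/(2^j+2^k)$. Then $(A+B)w=z$ and $Bw=U_1z$. Also $\|w\|\lesssim\|z\|$, because each $P_jP_k'$ is contractive and $\sum_{j,k}(2^j+2^k)^{-1}<\infty$. Thus $U_1$ is bounded, and so is $T$ by \eqref{eq:UT}.
\end{proof}

\subsection{The Hilbert matrix}
Let $\mathcal H_n$ be the space of $n\times n$ matrices with the inner product
\[
(z|z')=\frac1{W_n}\sum_{j,k=1}^n\frac{z_{jk}\overline{z_{jk}'}}{|k-j+\frac12|},\qquad
W_n=\sum_{j,k=1}^n\frac1{|k-j+\frac12|}.
\]
The maps $z\mapsto(\alpha_j\beta_kz_{jk})$ with $|\alpha_j|=|\beta_k|=1$ form a group $\mathcal G_n$ of unitary operators on $\mathcal H_n$. Let $a_n$ be the matrix with entries $1$ for $j\le k$ and $-1$ for $j>k$, and let $b_n$ be the matrix with all entries equal to $1$. Both are unit vectors.

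\begin{lemma}\label{lem:Hilbert}
For $n\ge2$ we have
\[
(Ta_n|b_n)\ge\frac12,\qquad\sup_{g\in\mathcal G_n}|(ga_n|b_n)|\lesssim\frac1{\log n}.
\]
\end{lemma}

\begin{proof}
For $0\le d<n$, the weight $(d+\frac12)^{-1}$ occurs $n-d$ times in the region $j\le k$ and $n-d-1$ times in the region $j>k$. This proves the first inequality and shows that $W_n\eqsim n\log n$.

The numbers $(d+\frac12)^{-1}$, $d\in\Z$, are the Fourier coefficients of the function $\pi ie^{-it/2}$ on $(0,2\pi)$. The corresponding Toeplitz matrix therefore has norm at most $\pi$ on $\ell^2$, and
\[
|(ga_n|b_n)|=\frac1{W_n}\Big|\sum_{j,k=1}^n\frac{\alpha_j\beta_k}{k-j+\frac12}\Big|\le\frac{\pi n}{W_n}.\qedhere
\]
\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{thm:main}
Let $\e>0$ and let $\kappa:\N\to[0,\infty)$ tend to infinity. There is a separable weak Hilbert space $X$ with the following properties.
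\begin{enumerate}[\rm(i)]
\item Every $n$-dimensional subspace contains a subspace of dimension at least $n-\kappa(n)$ which is $(1+\e)$-isomorphic to a Hilbert space and $(1+\e)$-complemented in $X$.
\item $X$ fails the triangular contraction property.
\end{enumerate}
Moreover, there are invertible, resolvent commuting sectorial operators $A$ and $B$ on $X$, each with a contractive $H^\infty(\Sigma_\sigma)$-calculus for every $\sigma>0$, such that:
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item $A$ is not $\g$-sectorial. It has neither maximal $\g$-regularity nor maximal $L^p$-regularity for any $1<p<\infty$.
\item $A+B$ is not closed on $\Dom(A)\cap\Dom(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\kappa(n)\le n/2$. By Lemma \ref{lem:Hilbert}, Theorem \ref{thm:WH} applies to the data $(\mathcal H_n,\mathcal G_n,a_n,b_n)$. It gives a subsequence $(n_m)$ and a space $X$ satisfying (i), which is thus a weak Hilbert space. Placing the spaces $\mathcal H_{n_m}$ along the diagonal, we regard $X$ as a matrix space. Indeed, \eqref{eq:inv} is Theorem \ref{thm:WH}(i).

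For a coefficient sequence put $x=\sum_mc_ma_{n_m}$ and $y=\sum_mc_mb_{n_m}$. By Theorem \ref{thm:WH}(iii) and Lemma \ref{lem:Hilbert},
\[
\sqrt2\,\|Tx\|\ge(Tx|y)=\sum_mc_m^2\,(Ta_{n_m}|b_{n_m})\ge\frac12.
\]
By Theorem \ref{thm:WH}(iv), $\|x\|$ can be arbitrarily small. Hence $\tau_n\to\infty$.

Define $A$ and $B$ by \eqref{eq:AB}. Lemma \ref{lem:matrix} gives (ii) and (iv), and shows that $\{t(t+A)^{-1}:t>0\}$ is not $R$-bounded. Since $X$ has finite cotype, this set is not $\g$-bounded either. Now (iii) follows from Proposition \ref{prop:nec}.
\end{proof}

\begin{remark}
Since $X$ fails $(\Delta)$, it fails both property $(\alpha)$ and analytic UMD. In particular it is not isomorphic to a subspace of a Banach lattice of finite cotype.
\end{remark}

\section{Band-limited case}\label{sec:band}

Let $A$ be an invertible sectorial operator of angle less than $\pi/2$ on a Banach space $X$. If $\widehat f\in C_{\rm c}^\infty(-K,K)\otimes X$, the equation $u'+Au=f$ on $\R$ is solved by $\widehat u(\xi)=(i\xi+A)^{-1}\widehat f(\xi)$. We denote by $C_A(K)$ the least constant such that
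\[
\|Au\|_{\g(\R;X)}\le C_A(K)\|f\|_{\g(\R;X)}
\]
for all these $f$. As in \cite{NVW}, we take Fourier transforms and apply Proposition \ref{prop:mult}. Since $C_{\rm c}^\infty(-K,K)\otimes X$ is dense in $\g([-K,K];X)$, this gives
\begin{equation}\label{eq:CK}
1+C_A(K)\eqsim1+\g\big(\{i\xi(i\xi+A)^{-1}:|\xi|\le K\}\big).
\end{equation}
We first estimate $\Delta_n(X)$ by the dyadic decomposition of Rademacher and Menshov.

\begin{proposition}\label{prop:Delta}
If $X$ has martingale type $p\in[1,2]$ and martingale cotype $q\in[2,\infty]$, then $\Delta_n(X)\lesssim(\log n)^{1/p-1/q}$ for $n\ge2$.
\end{proposition}

\begin{proof}
We may assume $n=2^m$. For $0\le l\le m$, divide $\{1,\dots,n\}$ into consecutive blocks of length $2^l$. Let $\mathscr F_l$ consist of the events in the Rademacher variables which, for each of these blocks $I$, are invariant under the simultaneous change of sign of all $r_j$ and $r_j'$ with $j\in I$. These $\sigma$-algebras increase with $l$. The conditional expectation of $r_jr_k'$ given $\mathscr F_l$ is $r_jr_k'$ if $j$ and $k$ lie in the same block, and is zero otherwise.

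Let $\phi=\sum_{j,k}r_jr_k'x_{jk}$ and $\widetilde\phi=\sum_{j\le k}r_jr_k'x_{jk}$. Denote their martingale differences by $\phi_l$ and $\widetilde\phi_l$, where $\phi_0=\widetilde\phi_0$ is the sum over $j=k$. For $l\ge1$, $\phi_l$ is the sum over the pairs $(j,k)$ lying in different halves of one block of length $2^l$. We obtain $\widetilde\phi_l$ by keeping those $j$ which lie in a left half. The contraction principle gives $\|\widetilde\phi_l\|_p\le\|\phi_l\|_p$. For $q<\infty$ it follows that
\[
\|\widetilde\phi\|_p\lesssim\Big(\sum_{l=0}^m\|\phi_l\|_p^p\Big)^{1/p}
\le(m+1)^{\frac1p-\frac1q}\Big(\sum_{l=0}^m\|\phi_l\|_q^q\Big)^{1/q}
\lesssim(m+1)^{\frac1p-\frac1q}\|\phi\|_q.
\]
For $q=\infty$ we use $\|\phi_l\|_p\le2\|\phi\|_p$ instead. All finite moments of double Rademacher sums are equivalent by the Kahane--Khintchine inequality, and the result follows.
\end{proof}

\begin{theorem}\label{thm:upper}
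Let $X$ have martingale type $p\in[1,2]$ and martingale cotype $q\in[2,\infty]$. Let $A$ be invertible with a bounded $H^\infty(\Sigma_\sigma)$-calculus for some $\sigma<\pi/2$. Then
\[
C_A(K)\lesssim(\log\log K)^{\frac1p-\frac1q},\qquad K\ge16.
\]
In particular, $C_A(K)\lesssim\log\log K$ in every Banach space.
\end{theorem}

\begin{proof}
We follow the argument of \cite[Theorem 5.3]{KW}, keeping track of the number of scales. Let $n=\lfloor\log_2K\rfloor$ and fix $\pi/2<\nu<\pi-\sigma$. For $\mu\in\Sigma_\nu$ and $0\le k\le n$ put $F_k(\mu)=2^k\mu(2^k\mu+A)^{-1}$.

\emph{Step 1.} We show that, uniformly in $\mu\in\Sigma_\nu$,
\begin{equation}\label{eq:dyadic}
R\big(\{F_k(\mu):0\le k\le n\}\big)\lesssim\Delta_n(X).
\end{equation}
Let $\psi(z)=z^{1/2}(1+z)^{-1/2}(1+2z)^{-1/2}$ and $\psi_j=\psi(2^{-j}\mu^{-1}A)$. Then $F_j(\mu)-F_{j-1}(\mu)=\psi_j^2$. The sum $\sum_{j\in\Z}|\psi(2^{-j}z)|$ is bounded on $\Sigma_{\sigma+\nu}$. Hence $\Psi_r=\sum_{j=1}^nr_j\psi_j$ satisfies $\|\Psi_r\|\le C$, uniformly in $n$, $\mu$ and the signs $r_j$. For $x_1,\dots,x_n\in X$ we have
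\[
\sum_{k=1}^nr_k'\big(F_k(\mu)-F_0(\mu)\big)x_k=\E_r\Big[\Psi_r\sum_{j\le k}r_jr_k'\psi_jx_k\Big].
\]
The $L^2$-norm of this expression is at most
\[
C\Delta_n(X)\Big\|\Psi_r\sum_kr_k'x_k\Big\|_2\le C^2\Delta_n(X)\Big\|\sum_kr_k'x_k\Big\|_2.
\]
The definition of the $R$-bound also allows an operator to occur several times. This case reduces to the one just treated: group the terms with the same index $k$, multiply each group by an independent sign $r_k'$, and condition on the original signs. Since $\|F_0(\mu)\|\lesssim1\le\Delta_n(X)$, we obtain \eqref{eq:dyadic}.

\emph{Step 2.} Cover the two segments $\pm i[1,2]$ by finitely many discs $\{|\mu-\mu_0|\le\rho\}$ such that the discs $\{|\mu-\mu_0|\le2\rho\}$ lie in $\Sigma_\nu$. On each of them expand $F_k(\mu)=\sum_{m\ge0}(\mu-\mu_0)^mF_{k,m}$. By Cauchy's formula, Minkowski's inequality and \eqref{eq:dyadic},
\[
R\big(\{F_{k,m}:0\le k\le n\}\big)\lesssim(2\rho)^{-m}\Delta_n(X).
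\]
The contraction principle and summation over $m$ show that
\[
R\big(\{F_k(\mu):0\le k\le n,\ |\mu-\mu_0|\le\rho\}\big)\lesssim\Delta_n(X).
\]
These finitely many sets contain $i\xi(i\xi+A)^{-1}$ for all $1\le|\xi|\le K$. The operators with $|\xi|\le1$ form a $\g$-bounded set by Proposition \ref{prop:mult}, since $A$ is invertible. The theorem now follows from \eqref{eq:CK} and Proposition \ref{prop:Delta}.
\end{proof}

For the lower bound we interpolate with a Hilbert space. The use of interpolation to obtain superreflexive counterexamples goes back to Pisier \cite{PiEx}.

\begin{theorem}\label{thm:sharp}
Let $2<q<\infty$ and $\frac1p+\frac1q=1$. There is a uniformly convex matrix space $X$ of martingale type $p$ and martingale cotype $q$ such that, with $A$ as in \eqref{eq:AB},
\[
\Delta_n(X)\eqsim(\log n)^{\frac1p-\frac1q},\qquad C_A(K)\eqsim(\log\log K)^{\frac1p-\frac1q}
\]
for all sufficiently large $n$ and $K$.
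\end{theorem}

\begin{proof}
Let $\mathcal Z_n$ be the space of $n\times n$ matrices with the norm $\sup_{g\in\mathcal G_n}|(gz|b_n)|$. This is a norm because the orbit of $b_n$ spans $\mathcal H_n$. With $\vartheta=2/q$, define by complex interpolation
\[
X=\Big(\bigoplus_{m\ge1}[\mathcal Z_{2^m},\mathcal H_{2^m}]_\vartheta\Big)_{\ell^2}=[\mathcal Z,\mathcal H]_\vartheta,
\]
where $\mathcal Z$ and $\mathcal H$ are the $\ell^2$-sums of the spaces $\mathcal Z_{2^m}$ and $\mathcal H_{2^m}$. Both endpoint norms satisfy \eqref{eq:inv}, so $X$ is a matrix space.

The map $(x,y)\mapsto(x+y,x-y)$ has norm $1$ from $\ell_2^1(\mathcal Z)$ to $\ell_2^\infty(\mathcal Z)$, and norm $\sqrt2$ on $\ell_2^2(\mathcal H)$. Interpolation gives Clarkson's inequality in $X$:
\[
\big(\|x+y\|^q+\|x-y\|^q\big)^{1/q}\le2^{1/q}\big(\|x\|^p+\|y\|^p\big)^{1/p}.
\]
Thus $X$ is uniformly smooth of power type $p$ and uniformly convex of power type $q$. The upper bounds follow from Proposition \ref{prop:Delta} and Theorem \ref{thm:upper}.

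By Lemma \ref{lem:Hilbert} and the interpolation inequality, $\|a_{2^m}\|_X\lesssim m^{-(1-\vartheta)}$. The functional $(\,\cdot\,|b_{2^m})$ has norm at most one on both endpoint spaces, so $\|Ta_{2^m}\|_X\ge\frac12$. The $m$-th block is contained in $\{1,\dots,2^{m+1}\}^2$, and $1-\vartheta=\frac1p-\frac1q$. Therefore $\tau_n\gtrsim(\log n)^{1/p-1/q}$ for $n\ge4$.

Lemma \ref{lem:matrix}(i) now gives the lower bound for $\Delta_n(X)$. For $C_A(K)$, apply Lemma \ref{lem:matrix}(ii) with $\mu=i$ and $n=\lfloor\log_2K\rfloor$. Since $X$ has finite cotype, the $R$-bound there is equivalent to the $\g$-bound, and \eqref{eq:CK} completes the proof.
\end{proof}

\section{Comparison}

The table places the two examples next to the known cases. The entry for the trace class $S^1$ goes back to \cite{KP}. The last column records whether every operator with a bounded $H^\infty$-calculus on the space is $\g$-sectorial.

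\medskip
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
space & superreflexive & $\Delta_n(X)$ & $H^\infty\Rightarrow\g$-sectorial\\ \hline
UMD spaces & yes & bounded & yes\\ \hline
lattices of \cite{Bo,Qiu} & yes & bounded & yes\\ \hline
$S^1$ & no & $\eqsim\log n$ & no\\ \hline
Theorem \ref{thm:sharp} & yes & $\eqsim(\log n)^{1-2/q}$ & no\\ \hline
Theorem \ref{thm:main} & yes, weak Hilbert & unbounded & no\\ \hline
\end{tabular}
\end{center}
\medskip

The two examples serve different purposes. The space of Theorem \ref{thm:sharp} has the largest growth compatible with its convexity and smoothness. The space of Theorem \ref{thm:main} shows that the constants need not be bounded even when finite-dimensional subspaces are almost Euclidean up to an arbitrarily slowly growing codimension.

Two questions are not settled here. We do not know whether the exponent $\frac1p-\frac1q$ is optimal when $p$ and $q$ are not conjugate. Nor do we know whether type $2$ by itself implies $(\Delta)$: for the space of Theorem \ref{thm:main} we only obtain type $p$ for every $p<2$.

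\end{document}
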